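# A DIRECT PROOF OF THE ERGODIC FACTORIZATION OF POISSONIAN ID PROCESSES

Claude

*Autonomous unpublished manuscript*

Roy proved that a stationary infinitely divisible process with no Gaussian part splits uniquely, according to the type of its Lévy measure, into four independent components, which are Bernoulli, mixing of all orders, weakly mixing and nonergodic. We give a short proof that works directly with the Lévy–Khintchine formula. Weak mixing and multiple mixing follow from one elementary inequality, and nonergodicity from the first term of the compound Poisson series. No Poisson measure, stochastic integral, Fock space or spectral measure is needed. As in the original proof, Ornstein's theorem on factors is quoted at the last step of the Bernoulli case.

**1. Introduction.** A process is *infinitely divisible* (ID) when its distribution has convolution roots of every order, and *Poissonian* (IDp) when, in addition, it has no Gaussian part. Maruyama [5] showed that an IDp process $\{X_n\}_{n\in\mathbb Z}$ is described, up to a drift, by a single measure on $\mathbb R^{\mathbb Z}$, its *Lévy measure*. The study of mixing and multiple mixing for these processes also goes back to him. Rosiński and Żak simplified his mixing criterion [11] and proved that ergodicity implies weak mixing [12] (see also [10] and [15], Theorem 8.5.1). That line of work reduces the problem to two-dimensional marginals, handles weak mixing along sets of density one, and reaches ergodicity by a spectral computation.

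Roy ([13], Theorems 5.5 and 5.7) then related the ergodic behavior of the process to the dynamics of the shift under the Lévy measure. A stationary IDp process is, in exactly one way, a sum of four independent ones whose Lévy measures are dissipative, conservative of zero type, of positive type and $\mathbf{II}_\infty$, and of type $\mathbf{II}_1$. The summands are, in this order, Bernoulli, mixing of all orders, weakly mixing and nonergodic.

His proof quotes three decomposition theorems of infinite ergodic theory and represents the process as a stochastic integral over a Poisson suspension. The suspension is analyzed through its Fock space, its maximal spectral type and a product formula for exponential vectors. Since nonergodicity does not pass to factors, it requires a further spectral argument. Recently, Avraham-Re'em and Roy [2] treated ergodicity and weak mixing for arbitrary index groups without harmonic analysis. They still rely on the integral representation and on an ergodicity criterion for Poisson suspensions.

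We prove Roy's theorem in full (Theorems 4.1 and 4.2) without this machinery. The main point is that, for characters $\chi_j$ of $\mathbb R^{\mathbb Z}$ and a process with Lévy measure $Q$,

$$\Big|\mathbb E\prod_j\chi_j-\prod_j\mathbb E\chi_j\Big|\le\sum_{j<l}\int|\chi_j-1|\,|\chi_l-1|\,dQ .$$

Only pairs occur on the right, so multiple mixing costs no more than mixing. The terms are nonnegative, so the mean ergodic theorem already gives weak mixing.

Several ideas are borrowed. For two characters, the identity behind this inequality is the codifference formula of [11, 12]. The inequality has the shape of Newman's inequality for associated variables [6]. Kabluchko and Schlather [3] used a bound by nonnegative pair terms in the same way for max-infinitely divisible processes. Our nonergodicity argument is a one-step version of a convexity argument of Samorodnitsky [14], which is combined in [2] with an invariant event of the suspension. The moving average in the dissipative case is that of [13], Section 6. The decomposition of invariant measures is classical (Hopf, Krengel and Sucheston; see [1, 4]), as is the method of exhaustion. Our contribution is the shorter route, and we prove all that we need from these arguments.

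Beyond basic measure theory and characteristic functions, three results are quoted: the Lévy–Khintchine representation, which is needed to state the theorem, von Neumann's mean ergodic theorem, and Ornstein's factor theorem. The last one is deep. It serves only to pass from "factor of an i.i.d. process" to "isomorphic to an i.i.d. process," and it is quoted for the same purpose in [13].

Section 2 decomposes an invariant measure and recalls the mixing notions. Section 3 proves the inequality, and Section 4 the theorem.

**2. Invariant measures.** Let $T$ be a bimeasurable bijection of a measurable space $\Omega$. In this section all measures are $\sigma$-finite and $T$-invariant.

2.1. *The four classes.* The *orbit* of a measurable set $A$ is $\bigcup_{n\in\mathbb Z}T^nA$. The set is *invariant* if $TA=A$, and *wandering* if the sets $T^nA$ are pairwise disjoint. We call it *fading* for $\mu$ if $\mu(A)<\infty$ and $\mu(A\cap T^{-n}A)\to0$ as $|n|\to\infty$.

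DEFINITION 2.1. The measure $\mu$ is:

- *dissipative* if it is carried by countably many wandering sets, and *conservative* if every wandering set is null;
- of *zero type* if every set of finite measure is fading, and of *positive type* if every fading set is null;
- of *type* $\mathbf{II}_1$ if it is equivalent to a finite invariant measure, and of *type* $\mathbf{II}_\infty$ if there is no invariant probability $\nu\ll\mu$.

We say that $\mu$ is of *class* $B$ if it is dissipative, of class $m$ if it is conservative and of zero type, of class $wm$ if it is of positive type and of type $\mathbf{II}_\infty$, and of class $ne$ if it is of type $\mathbf{II}_1$.

These are the classes of [13]. The zero measure belongs to all four.

LEMMA 2.2. *If $\nu\ll\mu$, then $\nu$ has a density $f$ with $f\circ T=f$. If $\mu$ is not of type $\mathbf{II}_\infty$, there is an invariant set $A$ with $0<\mu(A)<\infty$.*

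PROOF. If $f$ is a density, so is each $f\circ T^n$, and so is the invariant function $\inf_{n\in\mathbb Z}f\circ T^n$. When $\nu$ is a probability with invariant density $f$, take $A=\{f>\varepsilon\}$ with $\varepsilon>0$ small. $\square$

2.2. *Decomposition by exhaustion.*

PROPOSITION 2.3. *There is exactly one way to write $\mu=\mu_B+\mu_m+\mu_{wm}+\mu_{ne}$ with $\mu_i$ of class $i$. The measure $\mu_B$ is carried by the orbit of one wandering set.*

PROOF. *Existence.* Choose a maximal family of nonnull wandering sets with pairwise disjoint orbits. It is countable by $\sigma$-finiteness. Let $\Omega_B$ be the union of these orbits. Do the same in $\Omega\setminus\Omega_B$ with fading sets, obtaining $\Omega_m$. Do it once more in what remains with invariant sets of finite measure, obtaining $\Omega_{ne}$. Call the rest $\Omega_{wm}$. The four sets are invariant, and we put $\mu_i=\mu_{|\Omega_i}$.

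The union of the first family is a wandering set with orbit $\Omega_B$. If $\{A_j\}$ is the third family, then $\sum_j2^{-j}\mu_{|A_j}/\mu(A_j)$ is a finite invariant measure equivalent to $\mu_{ne}$. By maximality, $\mu_m$ is conservative and $\mu_{wm}$ is of positive type. By maximality and Lemma 2.2, $\mu_{wm}$ is also of type $\mathbf{II}_\infty$.

It remains to see that $\mu_m$ is of zero type. A finite union $F$ of translates of members of the second family is fading, since each member is fading and distinct members have disjoint orbits. Given $A\subset\Omega_m$ of finite measure and $\varepsilon>0$, choose such an $F$ with $\mu(A\setminus F)<\varepsilon$. Then

$$\mu(A\cap T^{-n}A)\le\mu(F\cap T^{-n}F)+2\varepsilon ,$$

so $A$ is fading.

*Uniqueness.* A nonzero measure lies in at most one class. Indeed, among nonzero measures:

- Class $B$ alone is not conservative, since wandering sets of finite measure are fading and a finite invariant measure vanishes on wandering sets.
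- Of the other three, class $m$ alone is of zero type, since zero and positive type exclude each other and the set given by Lemma 2.2 is not fading.
- Of the last two, class $wm$ alone is of type $\mathbf{II}_\infty$.

Each class is stable under restriction to an invariant set. Also, two measures bounded by constant multiples of each other lie in the same classes, since they have the same null sets, sets of finite measure and fading sets.

Now let $\mu=\sum_jf_j\mu$, with $f_j$ invariant and $f_j\mu$ of class $j$. On the invariant set $E=\Omega_i\cap\{f_j>\varepsilon\}$ we have $\varepsilon\mu\le f_j\mu\le\mu$, so $\mu_{|E}$ is both of class $i$ and of class $j$. Hence $E$ is null if $i\ne j$. Thus $f_j$ vanishes a.e. outside $\Omega_j$, and $\sum_jf_j=1$ gives $f_j\mu=\mu_j$. $\square$

2.3. *Stationary processes.* From now on $\Omega=\mathbb R^{\mathbb Z}$ with its product $\sigma$-algebra, and $(Tx)_n=x_{n+1}$. A *character* is a function $\chi_a(x)=e^{i\langle a,x\rangle}$, where $a\in\mathbb R^{\mathbb Z}$ has finite support. For an invariant probability $\mathbb P$ and bounded measurable $f_1,\dots,f_r$, put

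$$\Delta_{n_1,\dots,n_r}(f_1,\dots,f_r)=\mathbb E\prod_{j=1}^rf_j\circ T^{n_j}-\prod_{j=1}^r\mathbb Ef_j .$$

DEFINITION 2.4. The probability $\mathbb P$ is:

- *ergodic* if every invariant function is a.s. constant;
- *weakly mixing* if $\frac1N\sum_{n=1}^N|\Delta_{0,n}(f_1,f_2)|\to0$ for all indicators $f_1,f_2$;
- *mixing of all orders* if $\Delta_{n_1,\dots,n_r}(f_1,\dots,f_r)\to0$ as $\min_{j<l}|n_l-n_j|\to\infty$, for all $r\ge2$ and all indicators $f_1,\dots,f_r$;
- *Bernoulli* if $(\mathbb R^{\mathbb Z},\mathbb P,T)$ is isomorphic to the shift of an i.i.d. sequence.

LEMMA 2.5. *It suffices to check weak mixing and mixing of all orders on characters.*

PROOF. The span of the characters is dense in $L^1(\mathbb P)$. Indeed, if a bounded function $h$ annihilates them, every finite-dimensional marginal of $h\mathbb P$ has zero Fourier transform, so $h=0$. Moreover, $\Delta$ is linear in each $f_j$, and $|\Delta|\le2\|f_j\|_1\prod_{l\ne j}\|f_l\|_\infty$ uniformly in $n_1,\dots,n_r$. We may therefore replace the characters by indicators, one argument at a time. $\square$

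We quote the following result, which holds for finite and infinite entropy.

THEOREM 2.6 (Ornstein [7, 8, 9]). *Let $\xi=\{\xi^k\}_{k\in\mathbb Z}$ be i.i.d. with values in a standard Borel space, and let $(\sigma\xi)^k=\xi^{k+1}$. If $\Phi$ is a measurable map into $\mathbb R^{\mathbb Z}$ with $\Phi(\sigma\xi)=T\Phi(\xi)$ a.s., then the distribution of $\Phi(\xi)$ is Bernoulli.*

**3. Poissonian ID processes.**

3.1. *Lévy measures.* A *Lévy measure* is a measure $Q$ on $\mathbb R^{\mathbb Z}$, not necessarily invariant, such that $Q\{0\}=0$ and $\int(x_n^2\wedge1)\,dQ<\infty$ for every $n$. Such a measure is $\sigma$-finite. Put $c(x)_n=(-1)\vee(x_n\wedge1)$ and

$$\psi_a(x)=\chi_a(x)-1-i\langle a,c(x)\rangle .$$

Both $|\psi_a|$ and $|\chi_a-1|^2$ are at most a constant times $\sum_{n:a_n\ne0}(x_n^2\wedge1)$. Hence $\psi_a\in L^1(Q)$ and $\chi_a-1\in L^2(Q)$.

THEOREM 3.1 (Lévy–Khintchine representation [5]). *For each Lévy measure $Q$ there is a unique probability $\mathbb P_Q$ on $\mathbb R^{\mathbb Z}$ such that, for all finitely supported $a$,*

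$$\int\chi_a\,d\mathbb P_Q=\exp\int\psi_a\,dQ. \tag{3.1}$$

*The IDp distributions are the convolutions $\delta_b*\mathbb P_Q$ with $b\in\mathbb R^{\mathbb Z}$, and the distribution determines the pair $(b,Q)$.*

By (3.1), $\mathbb P_{Q+Q'}=\mathbb P_Q*\mathbb P_{Q'}$ and $\mathbb P_Q\circ T^{-1}=\mathbb P_{Q\circ T^{-1}}$. So $\delta_b*\mathbb P_Q$ is stationary exactly when $b$ is constant and $Q$ is invariant. Adding a constant to a process gives an isomorphic system, and we follow [13] in stating the results for $b=0$.

3.2. *An inequality for characters.*

LEMMA 3.2. *Let $Q$ be an invariant Lévy measure, let $\chi_1,\dots,\chi_r$ be characters, and put $g_j=|\chi_j-1|\in L^2(Q)$. Then, under $\mathbb P_Q$,*

$$|\Delta_{n_1,\dots,n_r}(\chi_1,\dots,\chi_r)|\le\sum_{j<l}\int g_j\cdot(g_l\circ T^{n_l-n_j})\,dQ. \tag{3.2}$$

PROOF. Since $\chi_j\circ T^{n_j}$ is again a character and both $Q$ and $\mathbb P_Q$ are invariant, we may assume that all $n_j$ are $0$. Write $\chi_j=\chi_{a_j}$. By (3.1), $\Delta=e^z-e^w$, where $z=\int\psi_{a_1+\dots+a_r}\,dQ$ and $w=\sum_j\int\psi_{a_j}\,dQ$. Both numbers have nonpositive real part, so $|\Delta|\le|z-w|$. The terms containing $c$ cancel in $z-w$, which is therefore the integral of

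$$\chi_1\cdots\chi_r-1-\sum_{l=1}^r(\chi_l-1)=\sum_{l=2}^r(\chi_1\cdots\chi_{l-1}-1)(\chi_l-1).$$

Finally, $|\chi_1\cdots\chi_{l-1}-1|\le\sum_{j<l}g_j$, because characters have modulus one. $\square$

**4. The factorization and its ergodic properties.**

4.1. *Factorization.*

THEOREM 4.1 (Roy). *A stationary IDp distribution $\mathbb P_Q$ has exactly one factorization*

$$\mathbb P_Q=\mathbb P_{Q_B}*\mathbb P_{Q_m}*\mathbb P_{Q_{wm}}*\mathbb P_{Q_{ne}}$$

*in which each $Q_i$ is an invariant Lévy measure of class $i$.*

PROOF. By Theorem 3.1, the identity is equivalent to $Q=Q_B+Q_m+Q_{wm}+Q_{ne}$. Any measure bounded by $Q$ is a Lévy measure, so Proposition 2.3 gives existence and uniqueness. $\square$

4.2. *Ergodic properties of the components.*

THEOREM 4.2 (Roy). *Let $Q$ be an invariant Lévy measure.*

(i) *If $Q$ is not of type $\mathbf{II}_\infty$, then $\mathbb P_Q$ is not ergodic.*

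(ii) *If $Q$ is of type $\mathbf{II}_\infty$, then $\mathbb P_Q$ is weakly mixing.*

(iii) *If $Q$ is of zero type, then $\mathbb P_Q$ is mixing of all orders.*

(iv) *If $Q$ is dissipative, then $\mathbb P_Q$ is Bernoulli.*

*In particular, in Theorem 4.1, $\mathbb P_{Q_B}$ is Bernoulli, $\mathbb P_{Q_m}$ is mixing of all orders, $\mathbb P_{Q_{wm}}$ is weakly mixing, and $\mathbb P_{Q_{ne}}$ is nonergodic whenever this component is present, that is, whenever $Q_{ne}\ne0$.*

PROOF. (i) Lemma 2.2 gives an invariant set $A$ with $0<\lambda:=Q(A)<\infty$. The sequence $b=-\int_Ac(x)\,Q(dx)$ is constant, so $\mathbb P':=\delta_b*\mathbb P_{Q_{|A^c}}$ is stationary. Integrating characters and using (3.1), we see that

$$\mathbb P_Q=e^{-\lambda}\sum_{k\ge0}\frac{(Q_{|A})^{*k}}{k!}*\mathbb P' .$$

The term $k=0$ gives $\mathbb P'\le e^\lambda\mathbb P_Q$. Thus $\mathbb P'$ has an invariant density with respect to $\mathbb P_Q$. This density is not a.s. constant, since the two probabilities have different Lévy measures.

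(ii) Let $\chi_1,\chi_2$ be characters. By (3.2),

$$\frac1N\sum_{n=1}^N|\Delta_{0,n}(\chi_1,\chi_2)|\le\int g_1\cdot\Big(\frac1N\sum_{n=1}^Ng_2\circ T^n\Big)\,dQ .$$

By von Neumann's theorem for the unitary operator $g\mapsto g\circ T$, the average in parentheses converges in $L^2(Q)$ to an invariant function $h$. Then $h^2Q$ is a finite invariant measure, so $h=0$ because $Q$ is of type $\mathbf{II}_\infty$. The right side therefore tends to $0$, and Lemma 2.5 applies.

(iii) For all $g,g'\in L^2(Q)$ we have $\int g\cdot(g'\circ T^n)\,dQ\to0$ as $|n|\to\infty$. For indicators of sets $A,A'$ of finite measure, this holds because $A\cup A'$ is fading. The general case follows by linearity, density and the Cauchy–Schwarz inequality. So each term on the right of (3.2) tends to $0$ as $\min_{j<l}|n_l-n_j|\to\infty$, and Lemma 2.5 applies.

(iv) By Proposition 2.3, $Q=Q_B$ is carried by the orbit of a wandering set $W$. Let $\xi=\{\xi^k\}_{k\in\mathbb Z}$ be independent random elements of $\mathbb R^{\mathbb Z}$ with distribution $\mathbb P_{Q_{|W}}$. For finite $F\subset\mathbb Z$, put $S_F(\xi)=\sum_{k\in F}T^{-k}\xi^k$. Since $T^{-k}$ maps $Q_{|W}$ to $Q_{|T^{-k}W}$,

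$$\mathbb E\chi_a(S_F)=\exp\sum_{k\in F}\int_{T^{-k}W}\psi_a\,dQ. \tag{4.1}$$

The series over all $k\in\mathbb Z$ converges absolutely to $\int\psi_a\,dQ$. Hence, along any sequence of finite sets $F_p\subset\mathbb Z\setminus[-p,p]$, the right side of (4.1) tends to $1$ for every $a$, and each coordinate of $S_{F_p}$ tends to $0$ in probability.

By the Cauchy criterion, $S_F(\xi)$ converges coordinatewise in probability as $F\uparrow\mathbb Z$, to a limit $\Phi(\xi)$ that does not depend on how $\mathbb Z$ is exhausted. By (4.1), $\Phi(\xi)$ has distribution $\mathbb P_Q$. Passing to the limit in $S_F(\sigma\xi)=TS_{F+1}(\xi)$ gives $\Phi(\sigma\xi)=T\Phi(\xi)$ a.s. Theorem 2.6 completes the proof. $\square$

4.3. *Two complements.* Parts (i) and (ii) contain the theorem of Rosiński and Żak [12] for IDp processes.

COROLLARY 4.3. *For an invariant Lévy measure $Q$, the following are equivalent: $\mathbb P_Q$ is ergodic; $\mathbb P_Q$ is weakly mixing; $Q$ is of type $\mathbf{II}_\infty$.*

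The conclusion for the class $wm$ cannot be improved to mixing.

PROPOSITION 4.4. *If $Q\ne0$ is an invariant Lévy measure of positive type, then $\mathbb P_Q$ is not mixing.*

PROOF. By (3.1), any two characters satisfy

$$\mathbb E[\chi\chi']=\mathbb E\chi\;\mathbb E\chi'\,\exp\int(\chi-1)(\chi'-1)\,dQ ,$$

and these expectations are nonzero. Apply this to $\chi=e^{isx_0}$ and $\chi'=e^{\pm isx_n}$, multiply the two identities and take moduli. If $\mathbb P_Q$ is mixing, we obtain

$$\int(1-\cos sx_0)(1-\cos sx_n)\,dQ\to0 .$$

Thus $\{\cos sx_0<0\}$ is fading, hence null. Letting $s$ run over the rationals gives $x_0=0$ $Q$-a.e. By invariance and $Q\{0\}=0$, it follows that $Q=0$. $\square$

**5. Conclusion.** Each ergodic property has been obtained from formula (3.1) applied to the process itself. An invariant set of finite positive Lévy measure produces a nonconstant invariant density, inequality (3.2) transfers decay of correlations from $Q$ to $\mathbb P_Q$, and a wandering set produces an i.i.d. sequence of which the process is a factor. Ornstein's theorem is the one deep ingredient retained from the original proof, and we do not know how to obtain the isomorphism in Theorem 4.2(iv) without it.
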